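\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LC}{\mathfrak{LC}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Continuity of monotone Carath\'eodory semiflows]
{A short proof of the continuity of monotone skew-product semiflows
for Carath\'eodory differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Longo, Novo and Obaya proved, under three different sets of cooperative
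conditions, that the solutions of Carath\'eodory delay equations depend
continuously on the vector field and the initial data, and that the induced
skew-product semiflows are continuous. We obtain the three results, for both
strong and weak topologies, from a single Gronwall estimate on a partition of
time adapted to the running maximum of the error. No equivalence of topologies
is used, no subsequence of solutions is extracted, and no hypothesis has to be
extended to the closure of the set of vector fields. For the pointwise
topologies, a one-sided bound can replace the cooperative conditions. The
results of the same authors on equilibria of sublinear semiflows are also
recovered.
\end{abstract}
\keywords{Carath\'eodory delay equations, continuous dependence, Kamke's
conditions, skew-product semiflows.}
\maketitle

\section{Introduction}\label{sec:intro}
The subject of this paper is the continuous dependence of the solutions of
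\begin{equation}\label{eq:dde}
x'(t)=f\big(t,x(t),x(t-1)\big),\qquad x|_{[-1,0]}=\phi,
\end{equation}
on the pair $(f,\phi)$. Here $\phi$ is continuous and $f$ ranges over a set $E$
of Lipschitz Carath\'eodory functions which carries a topology of integral
type. The Lipschitz coefficients are not assumed to be bounded over $E$, and
order conditions take the place of such a bound.
\par\smallskip
Continuous dependence under convergence of the time integrals of the vector
fields has a long history; see Krasnosel'ski\u{\i} and Krein~\cite{KK},
Kurzweil and Vorel~\cite{KV}, Artstein~\cite{A} and Biles~\cite{Bi}. Longo et
al.~\cite{LNO1,LNO2,LNO3} developed topologies based on moduli of continuity,
including the hybrid ones which suit delay equations. In~\cite{LNO} they
treated cooperative equations. The main result of that work is the continuity
of the solutions and of the skew-product semiflow, stated in three versions
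in~\cite[Theorems~3.5, 3.14 and~3.17]{LNO}.
\par\smallskip
The proof in~\cite{LNO}, which is the only earlier one known to us, has several
stages. Convergence in the given topology is first upgraded to convergence in a
finer hybrid topology. The first version then follows from the continuous
dependence result~\cite[Theorem~3.6]{LNO3}. For the other two, the stopped
solutions are shown to be equicontinuous, in one case by means
of~\cite[Theorem~4.12]{LNO1}; a limit is extracted and identified, and the
process is repeated on successive unit intervals. Finally, the hypotheses are
extended one by one to the closure of $E$, and the continuity of the base flow
is taken from~\cite[Theorem~3.8]{LNO3}.
\par\smallskip
We estimate the difference of two solutions directly. As
in~\cite[Proposition~3.4]{LNO}, to which we owe this device, a curve is
enclosed between two step functions with values in the countable set that
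defines the topology. The new point is the choice of the steps. However much an
approximating solution oscillates, the \emph{running maximum} of its distance
to the limit solution is monotone, so it passes at most $1/\ep$ multiples of
$\ep$ before reaching~$1$. A number of steps independent of the approximating
equation is therefore enough, and Gronwall's inequality does the rest.
\par\smallskip
The paper is arranged as follows. Section~\ref{sec:prelim} fixes the spaces and
topologies and proves the two elementary facts about them which we need.
Section~\ref{sec:monotone} contains the main result, Theorem~\ref{thm:main},
which includes the three theorems of~\cite{LNO} mentioned above. From the
theory of differential equations, its proof uses only existence, uniqueness and
continuation of solutions, and Gronwall's inequality.
Section~\ref{sec:sublinear} is a complement, in which the dynamical
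consequences~\cite[Theorems~4.4 and~4.10]{LNO} are derived. No result
of~\cite{LNO,LNO1,LNO2,LNO3} is used in any of the proofs.

\section{Preliminaries}\label{sec:prelim}
\subsection{Vector fields and their topologies}
We write $|\cdot|$ for the euclidean norm, $B_j$ for its closed ball of radius
$j$ about the origin of $\R^{2N}$, and $\|\cdot\|$ for the maximum norm. The
components of a vector $z$ are $z^k$, inequalities between vectors are
componentwise, and $\one=(1,\dots,1)$. A \emph{cube} is a set $Q=[-R,R]^{2N}$
with $R\in\N$, and a \emph{rational interval} is a compact interval with
rational endpoints. The definitions of this subsection are those
of~\cite{LNO}.

\begin{defn}[Lipschitz Carath\'eodory functions]
The space $\LC$ consists of the Borel maps $f\colon\R\times\R^{2N}\to\R^N$ such
that, for each cube $Q$, there are $m,l\in L^1_{loc}(\R)$ with
\[
|f(t,z)|\le m(t),\qquad \|f(t,z)-f(t,w)\|\le l(t)\,\|z-w\|
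\]
for a.e.\ $t$ and all $z,w\in Q$. We call $l$ an \emph{$l$-bound} of $f$ on
$Q$, and put $m_f^j(t)=\sup_{z\in B_j}|f(t,z)|$. A set $E\subset\LC$ has
\emph{$L^1_{loc}$-equicontinuous $m$-bounds} if, for every $j\in\N$ and every
rational interval $I$,
\[
\theta_j^I(h):=\sup_{t\in I,\ g\in E}\int_t^{t+h}m_g^j(s)\,ds
\longrightarrow0\quad\text{as }h\downarrow0.
\]
In this case $\Theta=\{\theta^I_j\}$, and $\K_j^I$ is the set of maps
$\xi\colon I\to\R^N$ with $|\xi(t)|\le j$ and
$|\xi(t)-\xi(s)|\le\theta_j^I(|t-s|)$ for all $s,t\in I$.
\end{defn}

\begin{defn}[Pointwise and hybrid topologies]\label{def:top}
Let $P\subset\R^{2N}$ and $D\subset\R^N$ be countable and dense. The
\emph{pointwise} topologies $\T_P$ and $\sigma_P$ on $\LC$ are given,
respectively, by the seminorms
\[
\int_I|f(s,q)|\,ds\qquad\text{and}\qquad\Big|\int_If(s,q)\,ds\Big|,
\]
and the \emph{hybrid} topologies $\T_{\Theta D}$ and $\sigma_{\Theta D}$ by
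\[
\sup_{\xi\in\K_j^I}\int_I|f(s,\xi(s),d)|\,ds\qquad\text{and}\qquad
\sup_{\xi\in\K_j^I}\Big|\int_If(s,\xi(s),d)\,ds\Big|,
\]
where $I$ is a rational interval, $q\in P$, $d\in D$ and $j\in\N$. We call
$\T_P,\T_{\Theta D}$ \emph{strong} and $\sigma_P,\sigma_{\Theta D}$
\emph{weak}. All four are metrizable once functions which agree almost
everywhere are identified.
\end{defn}

Throughout the paper $E\subset\LC$, and $\T$ is one of these four topologies.
As in~\cite{LNO}, \emph{unless $\T=\T_P$, we assume that $E$ has
$L^1_{loc}$-equicontinuous $m$-bounds}. Convergence in $\LC$ and the closure
$\overline E\subset\LC$ refer to $\T$.
\par\smallskip
The following term lets us treat the four topologies together. Maps
$Z_n\colon\R\to\R^{2N}$ form a \emph{test sequence} if either $\T$ is pointwise
and $Z_n\equiv q$ for a fixed $q\in P$, or $\T$ is hybrid and $Z_n=(\xi_n,d)$,
where $d\in D$ and $j\in\N$ are fixed and $\xi_n|_I\in\K_j^I$ for all $n$ and
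all rational intervals $I$.

\begin{lem}\label{lem:test}
Let $f_n\in E$ converge to $f\in\LC$, and let $(Z_n)$ be a test sequence. Then
\[
G_n(t):=\int_0^t(f_n-f)\big(s,Z_n(s)\big)\,ds\longrightarrow0
\]
uniformly on compact intervals. If $\T$ is strong, this remains true with the
integrand replaced by its norm.
\end{lem}
\begin{proof}
For a strong topology this is immediate from the definition. For a weak one,
the definition gives $G_n(t)\to0$ at each rational $t$. All the $Z_n$ take
values in one ball $B_i$, so $|G_n'|\le m^i_{f_n}+m^i_f$ a.e. Thus $(G_n)$ is
equicontinuous on compact intervals, and the convergence is uniform there.
\end{proof}

\subsection{Solutions and time translations}
Let $\CC=C([-1,0],\R^N)$, with the supremum norm and the pointwise order. We
use the classical Carath\'eodory theory (Coddington and
Levinson~\cite[Chapter~2]{CL}, applied on successive unit intervals) in this
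form: for $f\in\LC$ and $\phi\in\CC$, problem~\eqref{eq:dde} has a unique
maximal solution $x(\cdot,f,\phi)$, defined on $I_{f,\phi}=[-1,b_{f,\phi})$
with $b_{f,\phi}>0$, and this solution is unbounded if $b_{f,\phi}<\infty$.
\par\smallskip
We write $x_t(s,f,\phi)=x(t+s,f,\phi)$ for $s\in[-1,0]$, and
$f_t(s,z)=f(t+s,z)$. The set $E$ is \emph{invariant} if $f_t\in E$ for all
$f\in E$ and $t\in\R$.

\begin{lem}\label{lem:base}
Let $E$ be invariant. If $f_n\in E$ converge to $f\in\LC$ and $t_n\to t$ in
$\R$, then $(f_n)_{t_n}\to f_t$. In particular, $\overline E$ is invariant.
\end{lem}
\begin{proof}
Fix a seminorm $\nu$ from Definition~\ref{def:top}, with interval $I$. For a
suitable cube~$Q$,
\[
\nu(f_{t_n}-f_t)\le\int_I\sup_{z\in Q}|f(s+t_n,z)-f(s+t,z)|\,ds,
\]
which tends to $0$ because translations are continuous in
$L^1_{loc}(\R,C(Q,\R^N))$.

Next, choose a curve $W_n\colon I\to\R^{2N}$ which realizes
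$\nu((f_n-f)_{t_n})$ up to $1/n$; in the pointwise case it is the constant $q$.
Extend it to $\R$ by its endpoint values and put $Z_n(s)=W_n(s-t_n)$. This is a
test sequence, since in the hybrid case the invariance of $E$ makes the
nondecreasing function $\theta_j^I$ independent of $I$. Up to $1/n$, the number
$\nu((f_n-f)_{t_n})$ is the norm of the integral, or the integral of the norm,
of $(f_n-f)(s,Z_n(s))$ over $I+t_n$. It tends to $0$ by Lemma~\ref{lem:test}.
\end{proof}

\section{Continuity of monotone semiflows}\label{sec:monotone}
We begin this section with the order conditions of~\cite{LNO}, and reduce them
to a single inequality. The main theorem and its proof come next. Two remarks,
on ordinary equations and on the comparison of topologies, close the section.

\begin{defn}[Cooperative conditions]
For $f\in\LC$ we consider the following conditions, where $a,b,c,d\in\R^N$ are
arbitrary and each inequality is required for a.e.~$t$:
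\begin{itemize}[leftmargin=38pt,itemsep=2pt]
\item[(\textbf{K}$_x$)] $f^k(t,a,c)\le f^k(t,b,c)$ if $a\le b$ and $a^k=b^k$;
\item[(\textbf{K}$_y$)] $f(t,a,c)\le f(t,a,d)$ if $c\le d$;
\item[(\textbf{K}$_{xy}$)] $f(t,a,c)\le f(t,b,d)$ if $a\le b$ and $c\le d$.
\end{itemize}
A set satisfies one of them if all its elements do. Clearly
(\textbf{K}$_{xy}$) implies Kamke's conditions (\textbf{K}$_x$) and
(\textbf{K}$_y$).
\end{defn}

\begin{defn}[Diagonal and one-sided bounds]
The set $E$ satisfies (\textbf{L}$_x$), respectively (\textbf{M}), if for each
cube $Q$ there are functions $\mu_g\ge0$, $g\in E$, with
$\sup_{g\in E}\int_I\mu_g<\infty$ for every compact interval $I$, such that for
all $z,w\in Q$ and a.e.~$t$:
\begin{itemize}[leftmargin=38pt,itemsep=2pt]
\item[(\textbf{L}$_x$)] $|g^k(t,z)-g^k(t,w)|\le\mu_g(t)\,\|z-w\|$ if
$1\le k\le N$ and $z,w$ differ only in their $k$th component;
\item[(\textbf{M})] $g(t,z)\le g(t,w)+\mu_g(t)\,\|z-w\|\,\one$ if $z\le w$.
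\end{itemize}
\end{defn}

Condition (\textbf{L}$_x$) is~\cite[Definition~3.12]{LNO}, written with cubes
and with the $N$ coefficients added up. In all five conditions the exceptional
set of times can be chosen independent of the points. Indeed, discard the null
sets attached to the rational points and the times at which the vector field is
not continuous in space. Then approximate arbitrary points by rounding each
component down to a multiple of $1/n$, which preserves cubes, order and
equality of components.

\begin{lem}\label{lem:M}
If $E$ satisfies {\rm(\textbf{K}$_{xy}$)}, or if it satisfies
{\rm(\textbf{K}$_x$)}, {\rm(\textbf{K}$_y$)} and {\rm(\textbf{L}$_x$)}, then it
satisfies {\rm(\textbf{M})}.
\end{lem}
\begin{proof}
In the first case take $\mu_g=0$. In the second, given $z\le w$ in $Q$ and
$k\le N$, let $\widehat w$ be $w$ with its $k$th component lowered to $z^k$.
Then $g^k(t,z)\le g^k(t,\widehat w)\le g^k(t,w)+\mu_g(t)\|z-w\|$.
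\end{proof}

We use (\textbf{M}) in the following way. Let $g\in E$, and let $f\in\LC$ have
the $l$-bound $l$ on $Q$. Suppose that $z^-\le w\le z^+$ are points of $Q$, all
within distance $\rho$ of $z\in Q$ in the maximum norm. Comparing $g(t,w)$ with
$g(t,z^\pm)$ by (\textbf{M}), and $f(t,z^\pm)$ with $f(t,z)$ by the $l$-bound,
we get, for both signs,
\begin{equation}\label{eq:bracket}
\pm\big[g(t,w)-f(t,z)\big]\le
\pm(g-f)(t,z^\pm)+\big(2\mu_g(t)+l(t)\big)\,\rho\,\one .
\end{equation}
If $z^-$, $w$ and $z^+$ share their first $N$ components, then
(\textbf{K}$_y$) alone gives~\eqref{eq:bracket}, with $\mu_g=0$.

\begin{thm}\label{thm:main}
Let $E\subset\LC$, with $L^1_{loc}$-equicontinuous $m$-bounds unless
$\T=\T_P$. Assume that one of the following holds:
\begin{itemize}[leftmargin=25pt,itemsep=2pt]
\item[\rm(a)] $\T\in\{\T_P,\sigma_P\}$ and $E$ satisfies {\rm(\textbf{M})};
\item[\rm(b)] $\T\in\{\T_{\Theta D},\sigma_{\Theta D}\}$ and $E$ satisfies
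{\rm(\textbf{K}$_y$)}.
\end{itemize}
Then we have the following conclusions.
\begin{itemize}[leftmargin=25pt,itemsep=2pt]
\item[\rm(i)] Let $f_n\in E$ converge to $f\in\LC$, let $\phi_n\to\phi$ in
$\CC$, and let $0<T<b_{f,\phi}$. Then $x(\cdot,f_n,\phi_n)$ is defined on
$[-1,T]$ for large $n$, and converges uniformly there to $x(\cdot,f,\phi)$.
\item[\rm(ii)] If $E$ is invariant, then
$\U=\{(t,f,\phi)\in[0,\infty)\times\overline E\times\CC\mid t<b_{f,\phi}\}$ is
relatively open, and
\[
\Phi\colon\U\to\overline E\times\CC,\qquad
(t,f,\phi)\mapsto\big(f_t,x_t(\cdot,f,\phi)\big),
\]
is a continuous local skew-product semiflow.
\item[\rm(iii)] If $E$ satisfies {\rm(\textbf{K}$_x$)} and
{\rm(\textbf{K}$_y$)}, then $x(t,f,\phi)\le x(t,f,\psi)$ whenever
$f\in\overline E$, $\phi\le\psi$ and $t\in I_{f,\phi}\cap I_{f,\psi}$. Thus the
semiflow in {\rm(ii)} is monotone.
\end{itemize}
\end{thm}

Case (b) contains~\cite[Theorem~3.5]{LNO}. By Lemma~\ref{lem:M}, case (a)
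contains all parts of~\cite[Theorems~3.14 and~3.17]{LNO}.

\begin{proof}
(i) Write $x=x(\cdot,f,\phi)$ and $X(t)=(x(t),x(t-1))$, and define $x_n$ and
$X_n$ likewise. For $t\in[0,T]\cap I_{f_n,\phi_n}$ let
\[
e_n(t)=\max_{-1\le s\le t}\|x_n(s)-x(s)\|.
\]
This function is continuous and nondecreasing, and $\|X_n-X\|\le e_n$. Since
$e_n(0)\to0$, we may assume that $e_n(0)<1$. Let $\tau_n$ be the first time at
which $e_n=1$. If there is no such time, then $x_n$ exists on all of $[-1,T]$,
by continuation, and we put $\tau_n=T$. It suffices to prove that
$e_n(\tau_n)\to0$.

Take a cube $Q=[-R,R]^{2N}$ with $R\ge2+\max_{[0,T]}\|X\|$, and an $l$-bound
$l$ of $f$ on $Q$. In case (a), let $\mu_n=\mu_{f_n}$ be given by (\textbf{M})
on $Q$, and put $Z_{n,q}\equiv q$ for $q\in P$. In case (b), let $\mu_n=0$ and
$P=D\times D$, and put $Z_{n,q}=(\xi_n,d)$ for $q=(c,d)\in P$, where $\xi_n$ is
$x_n|_{[0,\tau_n]}$ extended to $\R$ by its endpoint values. If $Q\subset B_j$,
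then $|\xi_n|\le j$ and $|\xi_n'|\le m^j_{f_n}$ a.e., so $\xi_n|_I\in\K_j^I$
for all rational intervals $I$. In both cases, therefore, $(Z_{n,q})_n$ is a
test sequence.

Fix $\ep\in(0,1/2)$ and a finite set $F\subset P\cap Q$ which is $\ep$-dense in
$Q$ for $\|\cdot\|$. By Lemma~\ref{lem:test},
\[
\eta_n:=\max_{q\in F}\ \sup_{0\le t\le t'\le T}
\Big\|\int_t^{t'}(f_n-f)\big(s,Z_{n,q}(s)\big)\,ds\Big\|\longrightarrow0.
\]
Divide $[0,T]$ into $r$ intervals on each of which $X$ oscillates by at most
$\ep$. Restrict this partition to $[0,\tau_n]$, and cut it further at the first
time at which $e_n$ takes each of the values $\ep,2\ep,\dots$ that it attains.
As $e_n$ is continuous, nondecreasing and at most $1$, we get at most
$K=r+1/\ep$ intervals, on each of which both $X$ and $e_n$ oscillate by at most
$\ep$. The partition depends on $n$, but $K$ does not.

Let $J=[s_0,s_1]$ be one of these intervals. The two points
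$X(s_0)\pm(e_n(s_1)+2\ep)\one$ lie in $Q$; choose $q^\pm\in F$ within $\ep$ of
them. For $s\in J$ we have $\|X_n(s)-X(s_0)\|\le e_n(s_1)+\ep$, and hence
\[
q^-\le X_n(s)\le q^+,\qquad
\|q^\pm-X(s)\|\le e_n(s_1)+4\ep\le e_n(s)+5\ep .
\]
These relations remain true with $Z_{n,q^\pm}(s)\in Q$ in place of $q^\pm$,
since in case (b) we only replace some components of $q^\pm$ by those of
$X_n(s)$. Thus~\eqref{eq:bracket} applies with $w=X_n(s)$, $z=X(s)$ and
$z^\pm=Z_{n,q^\pm}(s)$, and gives, for a.e.\ $s\in J$,
\[
\pm(x_n-x)'(s)\le\pm(f_n-f)\big(s,Z_{n,q^\pm}(s)\big)
+\big(2\mu_n(s)+l(s)\big)\big(e_n(s)+5\ep\big)\one .
\]
For $t\in[0,\tau_n]$, integrate over $J\cap[0,t]$ and add over $J$:
\[
\|x_n(t)-x(t)\|\le e_n(0)+K\eta_n+\int_0^t(2\mu_n+l)(e_n+5\ep)\,ds .
\]
The right-hand side is nondecreasing in $t$ and at least $e_n(0)$, so it also
bounds $e_n(t)$. Gronwall's inequality for $e_n+5\ep$ yields
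\begin{equation}\label{eq:estimate}
e_n(\tau_n)\le C\,\big(e_n(0)+K\eta_n+5\ep\big),\qquad
C=\sup_n\,\exp\int_0^T(2\mu_n+l)\,ds .
\end{equation}
The constant $C$ is finite and independent of $\ep$. Letting $n\to\infty$ and
then $\ep\to0$ proves (i).
\par\smallskip
(ii) The set $\overline E$ is invariant by Lemma~\ref{lem:base}, and the
semiflow identity follows from uniqueness. Let
$(t_n,f_n,\phi_n)\to(t,f,\phi)\in\U$, with $t_n\ge0$. If all $f_n$ lie in $E$,
then (i), with $t<T<b_{f,\phi}$, and Lemma~\ref{lem:base} show that
$(t_n,f_n,\phi_n)\in\U$ for large $n$ and that
\begin{equation}\label{eq:Phi}
\Phi(t_n,f_n,\phi_n)\to\Phi(t,f,\phi).
\end{equation}
Now let $(t_n,f_n,\phi_n)$ be any sequence in $\U$ with the same limit. The case
just treated, applied at each point $(t_n,f_n,\phi_n)$, provides $g_n\in E$
within $1/n$ of $f_n$ such that $\Phi(t_n,g_n,\phi_n)$ is defined and within
$1/n$ of $\Phi(t_n,f_n,\phi_n)$. Since~\eqref{eq:Phi} holds for $(g_n)$, it
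holds for $(f_n)$. Hence $\Phi$ is continuous.

Suppose that points $(t_n,f_n,\phi_n)\notin\U$ of
$[0,\infty)\times\overline E\times\CC$ converge to $(t,f,\phi)\in\U$. By
continuation there are $0\le s_n<b_{f_n,\phi_n}\le t_n$ with
$|x(s_n,f_n,\phi_n)|\ge n$. This contradicts the continuity of $\Phi$ at
$(s,f,\phi)$, where $s\le t$ is a limit point of $(s_n)$. So $\U$ is open.
\par\smallskip
(iii) By (i) it is enough to consider $f\in E$. The claim is then the classical
M\"uller--Kamke comparison principle (cf.\ Walter~\cite{W}), and we include a
standard proof. Let $x,y$ be the solutions with data $\phi\le\psi$ on a common
interval $[-1,T]$. Define $X,Y$ as in (i), and let $l$ be an $l$-bound of $f$ on
a cube containing their values. With maxima and positive parts taken
componentwise, put
\[
W=\max(X,Y),\qquad \delta(t)=\max_{-1\le s\le t}\|(x(s)-y(s))_+\|,
\]
so that $\delta(0)=0$ and $\|W-Y\|\le\delta$. Where $x^k>y^k$ we have $X\le W$
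and $X^k=W^k$. At almost every such time, Kamke's conditions give
\[
(x^k-y^k)'(s)\le f^k(s,W(s))-f^k(s,Y(s))\le l(s)\,\delta(s).
\]
Elsewhere the derivative of $(x^k-y^k)_+$ vanishes a.e. Hence
$\delta(t)\le\int_0^tl\,\delta\,ds$, and $\delta\equiv0$ by Gronwall's
inequality.
\end{proof}

\begin{rmk}[Ordinary equations]
An ordinary equation is the case of a vector field independent of the delayed
argument, with $P=D\times D$. Negative times are covered as well. Indeed, if $g$
satisfies the inequality in (\textbf{M}), then the reversed field $-g(-t,x)$
satisfies~\eqref{eq:bracket} with $\mu_g(-t)$ and with $z^+$ and $z^-$
interchanged, which makes no difference to the proof of (i) and (ii). This
gives~\cite[Propositions~3.20 and~3.21]{LNO}.
\end{rmk}

\begin{rmk}[Comparison of topologies]
The upgrade of convergence in~\cite[Propositions~3.4, 3.13(ii)
and~3.16(iii)]{LNO} was not needed above, but it also follows
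from~\eqref{eq:bracket}, with no assumption on the $m$-bounds. Assume
(\textbf{M}), and let $W$ range over a bounded equicontinuous family of curves
on a rational interval $I$. Split $I$ into rational intervals $J$ on which every
$W$ oscillates by at most $\ep$. Apply~\eqref{eq:bracket} with $w=z=W(s)$,
$\rho=5\ep$ and $z^\pm$ in a finite subset of $P$, chosen as in the proof of (i)
with $e_n=0$. It follows that convergence in $\sigma_P$ implies
$\int_I(f_n-f)(s,W(s))\,ds\to0$ uniformly in $W$, and that convergence in $\T_P$
implies the same with the norm inside the integral. Under (\textbf{K}$_y$) and
hybrid convergence, leave the first half $\xi\in\K_j^I$ of $W$ unchanged in
$z^\pm$. The hybrid seminorms control the integrals over $J$: each is an
integral over $I$, along the extension of $\xi|_J$ by its endpoint values, minus
two integrals along constant curves.
\end{rmk}

\section{Equilibria of monotone sublinear semiflows}\label{sec:sublinear}
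We finish with the dynamical consequences drawn in~\cite[Section~4]{LNO}. As in
that work, $E$ is now closed and invariant, the hypotheses of
Theorem~\ref{thm:main} hold, and $\Phi$ is monotone and defined for all
$t\ge0$. We abbreviate $S_t(f)\phi=x_t(\cdot,f,\phi)$, and write $\phi\ll\psi$
if all the components of $\psi-\phi$ are positive on $[-1,0]$.

\begin{defn}[Semicontinuous semiequilibria]
A map $a\colon E\to\CC$ is a \emph{sub-equilibrium} if $a(f_t)\le S_t(f)a(f)$
for all $f\in E$ and $t\ge0$. It is \emph{lower-semicontinuous} if, whenever
$f_n\to f$ in $E$, the sequence $(a(f_n))$ is relatively compact and all its
limit points are $\ge a(f)$. Reversing the inequalities defines
\emph{super-equilibria} and \emph{upper-semicontinuity}. An \emph{equilibrium}
is both a sub- and a super-equilibrium.
\end{defn}

The next result is~\cite[Theorem~4.4]{LNO}. We keep its proof by monotone
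pullback iteration, which comes from Chueshov~\cite{Ch} and Novo et
al.~\cite{NNO}, but obtain the compactness directly from (\textbf{M}).

\begin{prop}\label{prop:eq}
Let $a$ be a lower-semicontinuous sub-equilibrium and $b\ge a$ an
upper-semicontinuous super-equilibrium. Then the maps
$a_\tau(f)=S_\tau(f_{-\tau})a(f_{-\tau})$, $\tau\ge0$, are
lower-semicontinuous sub-equilibria, and they increase pointwise to a
lower-semicontinuous equilibrium $u$. The analogous maps $b_\tau$ are
upper-semicontinuous super-equilibria, and they decrease pointwise to an
upper-semicontinuous equilibrium~$v$. Moreover, $a\le u\le v\le b$.
\end{prop}
\begin{proof}
We first claim that if $f_n\to f$ in $E$, and $(\psi_n)$ and
$(S_1(f_n)\psi_n)$ are bounded, then the latter sequence is equicontinuous, and
hence relatively compact. This is clear when the $m$-bounds are
equicontinuous. Otherwise $\T=\T_P$. Let $Q$ be a cube containing the spatial
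arguments of $f_n$ along these solutions, and take $\mu_{f_n}$ from
(\textbf{M}) on a larger cube $Q'$. For $\ep\in(0,1)$ there is a finite set
$F\subset P\cap Q'$ such that each $z\in Q$ lies between two points of $F$
within $\ep$ of it. Then
\[
\sup_{z\in Q}\|f_n(t,z)\|\le\sum_{q\in F}\|f_n(t,q)\|+\ep\,\mu_{f_n}(t)
\quad\text{a.e.}
\]
The sum converges in $L^1(0,1)$, and the last term has integral $O(\ep)$
uniformly in $n$. The claim follows.

The cocycle identity gives $S_t(f)a_\tau(f)=a_{\tau+t}(f_t)$, and monotonicity
gives $a\le a_\tau\le a_{\tau+t}\le b_{\tau+t}\le b_\tau\le b$. So $a_\tau$ is a
sub-equilibrium. It is lower-semicontinuous because $a$ is, by
Lemma~\ref{lem:base} and the continuity and monotonicity of $\Phi$. The claim,
applied to $a_{\tau+1}(f)=S_1(f_{-1})a_\tau(f_{-1})$, shows that the increasing
family $a_\tau(f)$ converges in $\CC$. Its limit $u$ is an equilibrium by
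continuity. If $f_n\to f$, the claim also applies to
$u(f_n)=S_1((f_n)_{-1})u((f_n)_{-1})$, because $a\le u\le b$. Since
$u\ge a_\tau$, each limit point of $(u(f_n))$ is $\ge a_\tau(f)$ for all $\tau$,
hence $\ge u(f)$. The argument for $b_\tau$ and $v$ is symmetric.
\end{proof}

\begin{defn}[Sublinearity]
The semiflow is \emph{sublinear} if
$S_t(f)(\lambda\phi)\ge\lambda S_t(f)\phi$ for all $f\in E$, $t\ge0$,
$\lambda\in[0,1]$ and $\phi\ge0$. A \emph{point of strong sublinearity} is a
$g\in E$ with $S_t(g)(\lambda\phi)\gg\lambda S_t(g)\phi$ for all $t>1$,
$\lambda\in(0,1)$ and $\phi\gg0$. We denote by $E_\pm$ the set of $f\in E$ such
that $f_{t_n}$ converges to such a point for some sequence $t_n\to\pm\infty$.
\end{defn}

For $\phi,\psi\gg0$ the part metric is
$p(\phi,\psi)=\log\min\{\alpha\ge1\mid\alpha^{-1}\phi\le\psi\le\alpha\phi\}$.
The following is~\cite[Theorem~4.10]{LNO}. As there, the proof rests on the
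decrease of $p$ along orbits. We apply strong sublinearity to multiples of an
equilibrium, so that no compactness of the attracted orbit is needed, and one
argument covers both directions of time.

\begin{thm}
In {\rm Proposition~\ref{prop:eq}}, assume also that $\Phi$ is sublinear and
that $a(f)\gg0$ for every $f\in E$. Then:
\begin{itemize}[leftmargin=25pt,itemsep=2pt]
\item[\rm(i)] $E_-$ and $E_+$ are invariant;
\item[\rm(ii)] if $f\in E_-$, then $u(f)=v(f)$, and $u,v\colon E\to\CC$ are
continuous at $f$;
\item[\rm(iii)] if $f\in E_+$, $\phi\gg0$ and $w\in\{u,v\}$, then
$p(w(f_t),S_t(f)\phi)\to0$ as $t\to\infty$. Moreover,
$\|w(f_{s_n})-S_{s_n}(f)\phi\|_\CC\to0$ whenever $s_n\to\infty$ and $(f_{s_n})$
converges in $E$.
\end{itemize}
\end{thm}
\begin{proof}
Part (i) follows from $(f_s)_{t_n-s}=f_{t_n}$. Let $f\in E_\pm$, with
$t_n\to\pm\infty$ and $f_{t_n}\to g$ as in the definition. For (ii) put $w=u$
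and $z(t)=v(f_t)$, $t\in\R$; for (iii) put $z(t)=S_t(f)\phi$, $t\ge0$. By
monotonicity and sublinearity, an inequality
$\alpha^{-1}w(f_t)\le z(t)\le\alpha\,w(f_t)$ with $\alpha\ge1$ persists at all
later times. Thus $\alpha(t)=\exp p(w(f_t),z(t))$ is well defined and
nonincreasing. Along a subsequence, $u(f_{t_n})$ and $v(f_{t_n})$ converge to
limits $\ge u(g)\gg0$. Hence $w_n=w(f_{t_n})\to\psi\gg0$, and
$\alpha_*=\lim_{t\to\pm\infty}\alpha(t)$ is finite.

Suppose that $\alpha_*>1$. Strong sublinearity with $\lambda=1/\alpha_*$,
applied to $\psi$ and to $\alpha_*\psi$, gives
\[
\beta^{-1}S_2(g)\psi\ll S_2(g)(\alpha_*^{-1}\psi),\qquad
S_2(g)(\alpha_*\psi)\ll\beta\,S_2(g)\psi
\]
for $\beta=\alpha_*$, and so for some $\beta\in(1,\alpha_*)$. By continuity, for
large $n$ we may replace $g,\psi,\alpha_*$ here by $f_{t_n},w_n,\alpha(t_n)$.
Since $\alpha(t_n)^{-1}w_n\le z(t_n)\le\alpha(t_n)w_n$, monotonicity yields
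$\alpha(t_n+2)\le\beta$. This contradicts $\alpha(t_n+2)\to\alpha_*$. Therefore
$\alpha_*=1$.

In (ii) we obtain $\alpha(0)\le\alpha_*=1$, that is, $u(f)=v(f)$. If
$f_n\to f$, the relatively compact sequences $(u(f_n))$ and $(v(f_n))$ have all
their limit points between $u(f)$ and $v(f)$, which gives the continuity. In
(iii) we obtain the first limit. The second follows from
$\|w(f_t)-z(t)\|_\CC\le(\alpha(t)-1)\|w(f_t)\|_\CC$, since $(w(f_{s_n}))$ is
bounded by semicontinuity.
\end{proof}

\end{document}
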